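# Quadratic Growth of Pair-Tunneling Transfer in High-Order Localized Waves of a Vector Nonlinear Schrödinger Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many particles a high-order localized wave moves between the two modes of the nonlinear Schrödinger equations with pair tunneling. At first order this number is known to be $\pi s$, where $s$ is the background amplitude. We prove that the fundamental rogue wave of order $n$ moves $\frac{\pi}{2}J_0(\frac{\pi}{2})\,s\,n(n+1)+O(s)$ particles, with an error bounded independently of $n$. The whole time history follows an explicit Bessel law. No choice of the internal parameters gives faster than quadratic growth. The largest transfer occurs long before and long after the crest, when the total density is almost flat. We also obtain time-periodic Kuznetsov–Ma solitons whose Josephson amplitude grows at least quadratically with the order.

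*Introduction*—Strongly interacting atoms can pass between two modes in pairs [1]. Zhao, Ling, Yang and Liu [2] studied an integrable vector nonlinear Schrödinger equation (NLS) with such a pair-tunneling (PT) term and classified its first-order localized waves. They found that a Kuznetsov–Ma soliton (K-MS) on a background of amplitude $s$ exchanges exactly $\pi s$ particles between the modes, whatever its width. They also displayed second-order rogue waves (RWs).

High-order solutions of this model are now available [3–5]. They can be assembled from scalar RWs [6,7], because a linear change of variables decouples the equations [8]. Scalar RWs have been analyzed at fixed order with large parameters [9], at large order $n$ near the crest [10], and at distances proportional to $n$ [11]. Integral relations that count their elementary peaks have also been proposed [12]. To our knowledge, the law that replaces $\pi s$ at general order has not been found. It is decided at distances and times of order $n^2$, beyond the scales treated in Refs. [10,11].

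In this letter we derive that law. We first bound the transfer for all RWs. We then obtain the wave outside its density pattern, uniformly in the order, and compute the transfer from it. Finally we return to the K-MS.

*Integrable Model*—The equations of Ref. [2] are

$$i\Phi_{jt}+\Phi_{jxx}+2|\Phi_j|^2\Phi_j+4|\Phi_{3-j}|^2\Phi_j+2\Phi_{3-j}^2\bar\Phi_j=0,\qquad j=1,2. \tag{1}$$

Put $\Phi_{1,2}=\frac12(w_+\pm w_-)e^{2it}$. Then each of $w_\pm$ solves [8]

$$iw_t+w_{xx}+2\rho w=0,\qquad \rho=|w|^2-1. \tag{2}$$

We take $w_\pm\to1$ as $|x|\to\infty$, so that the background lies in the first mode. The number of tunneled particles and its amplitude are

$$N(t)=\int|\Phi_2|^2dx=\frac14\int|w_+-w_-|^2dx,\qquad \Delta N=\sup_tN-\inf_tN. \tag{3}$$

We have set $s=1$. For general $s$, replace $N(t)$ by $sN(s^2t)$. Unless stated otherwise, $w_-=1$ and $w_+=w$. Up to signs and the labeling of the modes, this is the family of Ref. [2].

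We recall the Darboux construction [6]. The spatial Lax equation for a solution $u$ of Eq. (2) is

$$\psi_x=\begin{pmatrix}a&u\\-\bar u&-a\end{pmatrix}\psi. \tag{4}$$

For the seed $u_0=1$ and $a=\cosh\epsilon$, the Lax pair has the solution

$$\Psi(a)=\frac{v(\epsilon)e^{\xi}-v(-\epsilon)e^{-\xi}}{\sinh\epsilon},\qquad v(\epsilon)=\begin{pmatrix}e^{\epsilon/2}\\-e^{-\epsilon/2}\end{pmatrix},$$

$$\xi=x\sinh\epsilon+it\sinh2\epsilon+\gamma(\epsilon),$$

where $\gamma$ is any odd complex polynomial. The vector $\Psi$ is analytic in $a$ and nonzero for $a\ge1$.

Choose $a_1,\dots,a_n\ge1$. Starting from $D_0=I$, let $\Pi_k$ be the orthogonal projector onto

$$\psi_k=\left.\frac{D_{k-1}(a)\Psi(a)}{\prod_{i<k}(a-a_i)}\right|_{a=a_k},$$

and set

$$D_k=(a+a_k-2a_k\Pi_k)D_{k-1},\qquad u_k=u_{k-1}+4a_k(\Pi_k)_{12}. \tag{5}$$

Then $D_k\Psi$ is divisible by $\prod_{i\le k}(a-a_i)$, and $\det D_k=\prod_{i\le k}(a^2-a_i^2)$. Applying the adjugate of $D_{k-1}$ shows that $\psi_k\neq0$. Hence the solution $w=(-1)^nu_n$ depends continuously on the $a_k$, even where they merge.

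Distinct $a_k>1$ give the K-MS of order $n$, and $a_1=\dots=a_n=1$ gives the RW of order $n$. For a RW we may translate $x$ and $t$ so that $\gamma=\sum_{k=1}^{n-1}\gamma_k\epsilon^{2k+1}$. The fundamental RW has $\gamma=0$. Throughout,

$$m=\tfrac12n(n+1),\qquad z=x+2it.$$

The RW equals $\tau_1/\tau_0$, where

$$\tau_l=\det_{1\le i,j\le n}\Big[\partial_\epsilon^{2i-1}\partial_{\epsilon'}^{2j-1}\,e^{l(\epsilon-\epsilon')+\xi(\epsilon)+\bar\xi(\epsilon')}\operatorname{sech}\tfrac{\epsilon-\epsilon'}2\Big]_{\epsilon=\epsilon'=0}$$

are the Gram determinants of Ohta and Yang, with $t$ reversed. We use three of their results [7, Sec. 3]:

- $\tau_0>0$.
- $\rho=(\ln\tau_0)_{xx}$.
- $\tau_0$ and $\tau_1$ are polynomials in $(x,t)$ with the same leading part, a constant times $|z|^{2m}$.

In particular, $\int\rho\,dx=0$ and $w-1=O(1/|z|)$. Thus $N\to0$ as $|t|\to\infty$, and $\Delta N=\max_tN$ for a RW.

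*Pair-tunneling induced localized waves of arbitrary order*—Below, $C$ denotes absolute constants, independent of $n$, $\gamma$, $x$ and $t$.

Case 1: RWs with arbitrary parameters.

**Theorem 1.** *Let $w_\pm$ be RWs of orders $n_\pm\ge0$, with arbitrary parameters and centers. Then $N(t)\le C(n_+^2+n_-^2)$ for all $t$.*

*Proof.* It suffices to show that $\|w(\cdot,t)-1\|_2^2\le Cm$ for one RW. Put $\ell=\ln\tau_0$. Both $w-1$ and $\ell-m\ln|z|^2-\text{const}$ are $O(1/|z|)$, and each derivative gains a factor $1/|z|$. This justifies the integrations below.

Set $\eta=-\ell_t/2$ and $S=4|w_x|^2-2\rho^2$. The mass and momentum laws of Eq. (2), integrated once in $x$, give

$$\eta_x=\operatorname{Im}(\bar ww_x),\qquad \eta_t=2\rho+\tfrac12(\rho_{xx}-S). \tag{6}$$

The second relation is $\ell_{tt}+4\ell_{xx}=S-\rho_{xx}$. Its flux through a large ellipse gives $\iint S\,dx\,dt=8\pi m$. The conserved energy $\int(|w_x|^2-\rho^2)dx$ is zero, as its limit for $|t|\to\infty$ shows. Therefore

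$$E(t):=\int|w_x|^2dx=\int\rho^2dx,\qquad \int E\,dt=4\pi m. \tag{7}$$

This is the triangular-number relation of Ref. [12].

(i) *The wave is close to $e^{i\eta}$.* Let $h(w)=\kappa(|w|)\,w/|w|$, where $0\le\kappa\le1$ is smooth, equals $1$ near $1$, and is supported in $[\frac12,2]$. Put $\chi=h(w)e^{-i\eta}$. The real differential of $h$ satisfies $dh[iw]=ih$. The terms linear in $\rho$ in Eqs. (2) and (6) therefore cancel, apart from $\rho_{xx}$:

$$\chi_t=e^{-i\eta}\,dh[iw_{xx}]-\tfrac i2\chi\,(\rho_{xx}-S).$$

Integrate over $x$, and integrate the two second derivatives by parts. On the support of $h$ we have $|\rho_x|+|\eta_x|\le6|w_x|$, so $|\int\chi_t\,dx|\le CE(t)$.

For large $|z|$, $\chi$ is a pure phase equal to $1+O(1/|z|)$. Hence $\int\operatorname{Re}(1-\chi)dx\to0$ as $t\to-\infty$. Since $|\chi|\le1$, Eq. (7) yields

$$\|\chi-1\|_2^2\le2\int\operatorname{Re}(1-\chi)\,dx\le Cm. \tag{8}$$

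(ii) *Estimate of $\eta$.* The Green function of $\partial_t^2+4\partial_x^2$ is $\ln|z|^2/8\pi$. By Liouville's theorem,

$$\eta=-\tfrac12P*(S-\rho_{xx}),\qquad P=\frac{t}{\pi|z|^2},$$

with convolution in $(x,t)$. Here $\int|P|dx=\frac12$, and the Fourier transform of $P$ in $x$ is $\frac12\operatorname{sgn}(t)e^{-2|kt|}$.

Let $V=\frac12e^{-|x|}$, acting by convolution in $x$. Since $V-V''$ is the delta function,

$$\eta=-\tfrac12V*P*S+\tfrac12V*P*\rho_{xx}-V'*\eta_x.$$

At fixed $t$, the first term has $L^1$ norm at most $\frac14\iint|S|\le Cm$. By Cauchy–Schwarz in time, the squared modulus of the Fourier transform of the second term is at most

$$\frac{|k|^3}{32(1+k^2)^2}\int|\hat\rho(k,t')|^2dt'.$$

Its squared $L^2$ norm is therefore at most $Cm$. For the third term, use $|\eta_x|\le|w_x|+|\rho w_x|$, where $\|w_x\|_2^2=E(t)$ and $\|\rho w_x\|_1\le E(t)$.

Thus $|\eta|\le f_1+f_2$ with $f_1,f_2\ge0$ and $\|f_1\|_1+\|f_2\|_2^2\le C(m+E(t))$. Because $\min(1,\eta^2)\le2f_1+4f_2^2$,

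$$\|e^{i\eta}-1\|_2^2\le C(m+E(t)). \tag{9}$$

(iii) *Removal of $E(t)$.* We have $|w-h(w)|\le C|\rho|$. With Eqs. (8) and (9), this gives $W(t):=\|w-1\|_2^2\le C(m+E(t))$. Every unit time interval contains an instant with $E\le4\pi m$, and at that instant $W\le Cm$. Equation (2) also gives

$$|W'|=4\Big|\int\rho\operatorname{Im}w\,dx\Big|\le2E+2W.$$

Gronwall's inequality and Eq. (7) extend the bound to the whole interval. ∎

Case 2: The transfer law for RWs. We measure the parameters by the smallest number $L\ge n$ such that

$$|\gamma_k|\le L\,(L/n)^{2k}\qquad(1\le k\le n-1).$$

The fundamental RW has $L=n$. With $J_0$ and $J_1$ the Bessel functions, define

$$G(y)=J_0(y)\sin y-J_1(y)\cos y,\qquad G(\infty)=0.$$

**Theorem 2.** *For every RW of order $n$ and every $t$,*

$$\Big|N(t)-\pi m\,G\Big(\frac m{2|t|}\Big)\Big|\le C\big(n^{4/3}+n^{1/2}L^{3/4}\big). \tag{10}$$

*Moreover,*

$$\big|\Delta N-\pi J_0(\pi/2)\,m\big|\le C\Big(\frac Ln+\frac{L^3}{n^4}\Big). \tag{11}$$

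*In particular, the fundamental RW has $\Delta N=\pi J_0(\pi/2)\,m+O(1)$, attained at $|t|=m/\pi+O(n)$.*

Here $J_0(\pi/2)=0.472\ldots$. Both errors are $o(m)$ whenever $L=o(n^2)$, so in this range the leading law does not depend on the RW pattern. The theorem rests on the following description of the wave.

**Lemma.** *There is an absolute constant $K$ such that, for $|z|\ge K^2L$,*

$$|\rho|\le\frac{CnL}{|z|^2},\qquad |w-e^{i\phi}|\le C\Big(\frac{nL}{|z|^2}+\frac{n^4}{|z|^3}+\frac{n^2L^3}{|z|^4}\Big),\qquad \phi=-\frac{4mt}{|z|^2}. \tag{12}$$

*Proof.* We reduce the Darboux conditions to a scalar problem and compare it with a model built from Bessel polynomials. Call an analytic function of $\epsilon$ *nearly even* if its odd part is $O(\epsilon^{2n+1})$.

(i) *Scalar problem.* Write $A^\star(a)=\overline{A(-\bar a)}$. Induction in Eq. (5) gives

$$D_n=\begin{pmatrix}A&B\\-(-1)^nB^\star&(-1)^nA^\star\end{pmatrix},\qquad A=a^n+\cdots,\quad B=\tfrac12(1-u_n)a^{n-1}+\cdots.$$

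Put $p=e^\epsilon$, so that $a=(p+1/p)/2$, and let $g=A-B/p$. Then

$$g(p)=2^{-n}(p^n+\dots+u_np^{-n}),\qquad g^\sharp(p):=\overline{g(-1/\bar p)}=A^\star+pB^\star.$$

The two rows of $D_n\Psi=O(\epsilon^{2n})$ state that

$$e^{\xi+\epsilon/2}g\quad\text{and}\quad e^{\xi-\epsilon/2}g^\sharp\quad\text{are nearly even.} \tag{13}$$

(ii) *Model.* We use the Bessel polynomial behind the diagonal Padé approximants of the exponential [13]:

$$\Theta(\zeta)=e^\zeta\sum_{k=0}^n\frac{(n+k)!}{(n-k)!\,k!}\Big(-\frac12\Big)^k\zeta^{n-k}=e^\zeta\prod_{j=1}^n(\zeta-c_j).$$

The term $k=1$ shows that $\sum c_j=m$. The function $Y=\zeta^{-n}\Theta$ solves $Y''=(1+2m/\zeta^2)Y$. The exponents of this equation at zero are $-n$ and $n+1$, so $\Theta$ and $\zeta\Theta'$ are nearly even in $\zeta$. The Wronskian of $Y(\zeta)$ and $Y(-\zeta)$ is $-2$.

The product $Z=Y(\zeta)Y(-\zeta)=\sum_{k=0}^ns_k\zeta^{-2k}$ solves $Z'''=4UZ'+2U'Z$, with $U=1+2m/\zeta^2$. Hence $s_0=1$ and

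$$s_{k+1}=\frac{2k+1}{2k+2}\,[k(k+1)-2m]\,s_k.$$

Thus $|s_k|\le(2m)^k$, and $Z\ne0$ for $|\zeta|^2\ge4m$. It follows that $|c_j|\le2n$.

(iii) *Matching the model.* Until $K$ is fixed in step (iv), the constants $C$ do not depend on it. Put

$$r=\frac n{KL},\qquad \mu=1+\frac{L^3}{n^2|z|}.$$

Then $n/|z|\le r/K$ and $\mu r^2\le2/K^2$. On the disk $|\epsilon|<r$ we have $|\xi-z\epsilon|\le C\mu|z||\epsilon|^3$.

Let $\mathcal B$ be the set of odd analytic functions $\sigma$ on this disk with $|\sigma|\le K\mu rn^2/|z|$. For $\sigma\in\mathcal B$, write $\zeta=\xi+\sigma=z\epsilon\,(1+b(\epsilon))$. Schwarz's lemma gives

$$|b(\epsilon)|\le C\mu|\epsilon|^2+K\mu n^2/|z|^2\le C\mu r^2. \tag{14}$$

For large $K$, Rouché's theorem shows that $\zeta(\epsilon)=c_j$ has exactly one root $\epsilon_j$ in the disk, and that $|\epsilon_j|\le4n/|z|<r/8$. With $p_j=e^{\epsilon_j}$, define

$$g_0=(2p)^{-n}\prod_j(p-p_j)(p+1/\bar p_j)=\text{const}\prod_j2\sinh\frac{\epsilon-\epsilon_j}2\cosh\frac{\epsilon+\bar\epsilon_j}2.$$

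Note that $g_0^\sharp$ is a constant multiple of $g_0$. Next,

$$\zeta-c_j=z(\epsilon-\epsilon_j)\Big[1+b(\epsilon)+\epsilon_j\frac{b(\epsilon)-b(\epsilon_j)}{\epsilon-\epsilon_j}\Big].$$

By Eq. (14) and the maximum principle, the difference quotient is at most $C\mu r$. Therefore

$$\frac{2\sinh\frac{\epsilon-\epsilon_j}2\cosh\frac{\epsilon+\bar\epsilon_j}2}{\zeta-c_j}=\frac{\sinh\epsilon}{\zeta}\,(1+d_j),\qquad |d_j|\le C\mu r|\epsilon_j|.$$

Map $\sigma$ to the odd part of $\sum_j\ln(1+d_j)$. The image is bounded by $C\mu rn^2/|z|$, so it lies in $\mathcal B$ for large $K$. Under locally uniform convergence the convex set $\mathcal B$ is compact, and the map is continuous. The Schauder–Tychonoff theorem gives a fixed point.

At the fixed point, $g_0e^\xi$ equals $\Theta(\zeta)$ times an even function without zeros. Put $Q=g/g_0$. By Eq. (13), $f\,\Theta(\zeta)$ is analytic and nearly even for both $f=e^{\epsilon/2}Q$ and $f=e^{-\epsilon/2}Q^\sharp$. Also,

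$$Q(\infty)=1,\qquad w=Q(0)\exp\Big(2i\operatorname{Im}\sum_j\epsilon_j\Big), \tag{15}$$

where $Q$ is regarded as a rational function of $p$.

(iv) *$Q$ is close to 1.* We can write $f\Theta=\alpha\Theta+\beta\zeta\Theta'$, with $\alpha$ and $\beta$ even and analytic in the disk. To see this, solve the equation simultaneously at $\epsilon$ and $-\epsilon$. The determinant is $\pm2\zeta^{2n+1}$, by the Wronskian in step (ii). The numerators in Cramer's rule are odd and $O(\epsilon^{2n+1})$, because all three functions are nearly even.

Dividing by $\Theta$ gives

$$f=H+\delta\,H_{\rm odd},\qquad H=\alpha+n\beta+\beta\zeta,\qquad \delta=\frac1\zeta\sum_j\frac{c_j}{\zeta-c_j},$$

where $H$ is analytic. For $r/4\le|\epsilon|\le r/2$,

$$|\delta|\le d:=\frac{Cn^2}{r^2|z|^2}\le\frac C{K^2}.$$

Let $M$ be the maximum of $|Q|$ on the two outer curves $p=\pm e^\epsilon$, $|\epsilon|=r/2$. For large $K$ we get $|H|\le CM$ on the circle $|\epsilon|=r/2$, and hence inside it. On each of the inner curves $p=\pm e^\epsilon$, $|\epsilon|=r/4$, the function $Q$ therefore differs by at most $CdM$ from a function analytic inside that curve.

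All poles of $Q$ lie inside the inner curves. For $p$ outside them, Cauchy's formula gives

$$|Q(p)-1|\le\frac{CrdM}{\operatorname{dist}(p,\text{ inner curves})}.$$

On the outer curves this reads $M\le1+CdM$. We now fix $K$ so large that $M\le2$. Taking $p=0$ then gives $|Q(0)-1|\le Crd\le CnL/|z|^2$.

Finally, $\epsilon_j=c_j/[z(1+b(\epsilon_j))]$, and the first inequality in Eq. (14) gives

$$\Big|\sum_j\epsilon_j-\frac mz\Big|\le\frac{C\mu n^4}{|z|^3}.$$

Since $2\operatorname{Im}(m/z)=\phi$, Eq. (15) proves Eq. (12). ∎

*Proof of Theorem 2.* Since $\int\rho\,dx=0$, we have $N=\frac12\int\operatorname{Re}(1-w)\,dx$. We first evaluate this with $e^{i\phi}$ in place of $w$. Put $y=m/(2|t|)$. Then

$$\frac12\int(1-\cos\phi)\,dx=|t|\,I(y),\qquad I(y)=\int\Big(1-\cos\frac{2y}{1+X^2}\Big)dX.$$

The substitution $X=\tan(\vartheta/2)$ gives

$$I'(y)=\int_{-\pi}^{\pi}\sin(y+y\cos\vartheta)\,d\vartheta=2\pi J_0(y)\sin y.$$

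The Bessel recurrences give $G'=J_1(y)\cos y/y$ and $(yG)'=J_0(y)\sin y$. Thus $I=2\pi yG$, and $|t|I=\pi mG(y)$.

The function $G$ vanishes at $0$ and at infinity. Its first positive critical point is a nondegenerate maximum at $\pi/2$, with value $J_0(\pi/2)$. All later critical points have $y>3.83$, and at them $|G|\le|J_0(y)|<0.41$. Hence $\pi/2$ is the unique global maximum.

Let $R=n^{4/3}+n^{1/2}L^{3/4}$. If $L>n^2$, Eq. (10) follows from Theorem 1. Otherwise $L\le R$, and the Lemma gives

$$\int_{|x|>K^2R}\big(|w-e^{i\phi}|+|\rho|\big)dx\le C\Big(\frac{nL}R+\frac{n^4}{R^2}+\frac{n^2L^3}{R^3}\Big)\le CR.$$

Using $\int\rho\,dx=0$ again, we get $\int_{|x|<K^2R}|w|^2dx\le CR$. The inner interval therefore also contributes at most $CR$ to $\int|w-e^{i\phi}|dx$. This proves Eq. (10).

For Eq. (11), suppose first that $R/m$ is below a small absolute constant. By Eq. (10), the maximum of $N$ lies in $|t|\ge cm$, for an absolute constant $0<c<1/\pi$. At such times the Lemma applies on the whole line, and

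$$|N-\pi mG|\le C\Big(\frac{nL}{|t|}+\frac{n^4}{t^2}+\frac{n^2L^3}{|t|^3}\Big)\le C\Big(\frac Ln+\frac{L^3}{n^4}\Big).$$

This gives Eq. (11). For $L=n$ it also locates the maximum to within $O(\sqrt m)$, because $G''(\pi/2)<0$.

If $R/m$ is not small, then either $n$ is bounded or $L/n^2$ is bounded below. In both cases Eq. (11) follows from Theorem 1. ∎

Equation (11) shows that the quadratic order in Theorem 1 is sharp. At fixed $n$ and $\gamma$, the Lemma also gives $w-1=i\phi+O(|z|^{-2})$, so every RW has the tail $N\sim\pi m^2/(4|t|)$. For $n=1$ this agrees with the exact value $N=\pi/\sqrt{1+16t^2}$.

Case 3: K-MS. Let $1<a_1<\dots<a_n$, and write $a_k=\cosh\epsilon_k=1/\cos\theta_k$ with $0<\theta_k<\pi/2$.

**Theorem 3.** *(a) At any instant when all $e^{2\xi(\epsilon_k)}$ are real,*

$$N=\sum_{k=1}^n(\tan\theta_k-\theta_k)+\pi\nu\qquad\text{for some }\nu\in\{0,1,\dots,n\}. \tag{16}$$

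*(b) Take $\gamma=0$ and $\sinh2\epsilon_k=k\Omega$. Then $w$ has period $\pi/\Omega$ in time. For each $n$ and all sufficiently small $\Omega>0$,*

$$\Delta N\ge\pi J_0(\pi/2)\,m-\pi n-C. \tag{17}$$

*Proof.* (a) We use an area argument of the type familiar from Ref. [14]. At such an instant the matrices $D_k$ and the functions $w_k=(-1)^ku_k$ are real. Assume inductively that, as $x\to\pm\infty$, $D_{k-1}$ converges exponentially and $w_{k-1}\to1$.

Write the polar angle of the real direction of $\psi_k$ as $(-1)^k(\pi/4+\omega/2)$. Equations (4) and (5) become

$$\omega_x=2w_{k-1}-2a_k\cos\omega,\qquad (\ln|\psi_k|)_x=-a_k\sin\omega,$$

$$w_k-w_{k-1}=-\omega_x,\qquad w_k^2-w_{k-1}^2=-2a_k(\sin\omega)_x.$$

The vector $\psi_k$ grows at both ends, and its direction converges exponentially. We may thus take $\omega(-\infty)=\theta_k$, while $\omega(+\infty)\equiv-\theta_k$ modulo $2\pi$. This continues the induction.

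Now consider the solution $D_{k-1}(a)v(\epsilon)e^{x\sinh\epsilon}$ for $a\ge a_k$. Its angle $\omega$ has the same limit, modulo $2\pi$, at both ends. Since $\det D_{k-1}(a)\ne0$, the net change of this angle is continuous in $a$. As $a\to\infty$ the direction tends uniformly to $(1,0)$, so the net change is zero.

At $a=a_k$ we therefore have a solution $\omega_0$ of the same angle equation with $\omega_0(\pm\infty)=-\theta_k$. Solutions cannot cross, so $\omega_0<\omega<\omega_0+2\pi$. Hence $\omega(+\infty)$ is $-\theta_k$ or $2\pi-\theta_k$. In

$$N=\frac14\int(w^2-1)\,dx-\frac12\int(w-1)\,dx,$$

step $k$ thus adds either $\tan\theta_k-\theta_k$ or $\tan\theta_k-\theta_k+\pi$.

(b) The wave depends on time only through the factors $e^{2ik\Omega t}$, which gives the period. Part (a) applies at $t=0$ and gives $\limsup_{\Omega\to0}N(0)\le\pi n$. As $\Omega\to0$, the wave converges pointwise to the fundamental RW. Apply Fatou's lemma at a time when that RW has its largest transfer, and use Eq. (11). This yields Eq. (17). ∎

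For $n=1$, the two levels in Eq. (16) differ by $\pi s$ once $s$ is restored. This explains why the amplitude found in Ref. [2] does not depend on the width of the soliton. At high order, the real profiles span at most $n\pi s$, and most of the transfer takes place at the times in between. Fatou's lemma also shows that the fundamental RW has $N(0)\le\pi n$ at its crest.

*Application to a two-component condensate*—Let $\Phi_1$ and $\Phi_2$ be two hyperfine states, as proposed in Ref. [2], and consider the fundamental RW with $s=1$. At $|t|=m/\pi$, the Lemma gives, uniformly in $x$,

$$|\Phi_1|^2+|\Phi_2|^2=1+O(n^{-2}),\qquad |\Phi_2|^2=\sin^2\frac{\pi/2}{1+(\pi x/2m)^2}+O(n^{-2}).$$

An image of the total density would show an almost uniform cloud. A state-selective image would show a domain of inverted population, of width about $4m/\pi$, with nearly complete conversion at its center. These predictions concern the exact solutions. The background is modulationally unstable, so noise will limit the orders accessible in an experiment.

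In summary, the first-order transfer $\pi s$ becomes

$$\Delta N=\frac\pi2J_0\Big(\frac\pi2\Big)\,s\,n(n+1)+O(s)\approx0.741\,s\,n(n+1)$$

for the fundamental RW of order $n$. The same leading law holds for all RWs with $L=o(n^2)$, and no RW exceeds the quadratic order. We have not determined the best constant in Theorem 1, and for the amplitude of the K-MS we have proved only a lower bound.
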